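\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{The Broken Ray Transform on the Square by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{44A12, 45Q05, 53C65}
\keywords{inverse problems, integral geometry, broken ray transform}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of Hubenthal's injectivity and stability theorems for the broken ray transform on the unit square. Injectivity follows from the Weierstrass approximation theorem applied at the highest point of the support, and it needs only nearly horizontal rays. Stability, including uniformity under $C^{2}$ perturbations of the attenuation and the cutoff, follows from Plancherel's theorem and a compactness argument. Neither analytic wavefront sets nor pseudodifferential operators are used, and rays through corners need no separate treatment.
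\end{abstract}

\section{Introduction}\label{sec:intro}

This article concerns the recovery of a function on the unit square $\Omega$ from its integrals over billiard trajectories that begin and end on an open set $E\subset\partial\Omega$. Transforms of this kind arise in inverse boundary value problems, for instance in the work of Eskin \cite{eskin} on domains with obstacles and of Kenig and Salo \cite{KS} on the Calder\'on problem with partial data. The disk was studied by Ilmavirta \cite{disk}, and further references can be found in the survey \cite{JR}.

Hubenthal \cite{H} proved two theorems for the square. The unattenuated transform is injective on functions compactly supported in a certain visible set, and its normal operator satisfies a stability estimate that persists for small attenuations. He later treated flat reflecting boundaries in any dimension \cite{Hn}. Both papers rely on the work of Frigyik, Stefanov and Uhlmann \cite{FSU}. Injectivity comes from a theorem on the analytic wavefront set, and stability from a pseudodifferential parametrix. Ilmavirta \cite{refl} obtained injectivity by reflection and classical properties of the Radon transform when $E$ contains two adjacent sides. For general $E$, the only earlier proofs we know are the microlocal ones.

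Here we prove both theorems of \cite{H} directly. As in \cite{H,refl}, we unfold a broken ray into a line through reflected copies of $\Omega$. The usual obstacle to a support theorem is that a line touching one copy of $\supp f$ may cut through another. Our observation is that this cannot happen to the horizontal line through the highest point of $\supp f$, because the copies along that line all have the same height. We are then in the setting of the local uniqueness theorem of Strichartz \cite{St}. That theorem has a proof of a few lines, which we include. It is based on a known moment identity; see Andersson and Boman \cite[\S3]{AB}.

For stability, we put the cutoff, the attenuation and the stopping rule into a single weight on the unfolded plane. One change to polar coordinates then gives the kernel of the normal operator, corners included. The separation of direct and reflected terms is taken from \cite{H}, and \cite[\S5]{FSU} also works with the kernel when perturbing the weight. In place of a parametrix we use the classical device of freezing coefficients, which has been applied to weighted ray transforms in \cite{MQ,coherent}. No result from these papers is assumed below.

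The paper is arranged as follows. In \S\ref{sec:main} we describe the unfolding and state the two theorems. Injectivity is proved in \S\ref{sec:inj}. In \S\ref{sec:stab} we compute the normal operator and estimate its leading term, and in \S\ref{sec:pert} we complete the proof of stability. References to \cite{H} are to the version of February 2013.

\section{Statement of Main Results}\label{sec:main}

Let $\Omega=(0,1)^{2}$ and let $E$ be open in $\partial\Omega$. A \emph{regular broken ray} is a billiard trajectory in $\Omega$ that starts on $E$, stops at its first return to $E$, and does not touch the relative boundary $\partial E$. A trajectory that reflects at a corner goes back along itself. For a measurable set $K$, the notation $K\Subset U$ means that $\overline K$ is a compact subset of $U$, and $L^{2}(K)$ consists of the $L^{2}$ functions vanishing outside $K$.

Let $\Lambda=\{x_{1}\in\Z\}\cup\{x_{2}\in\Z\}$ be the integer grid, and call the components of its complement \emph{cells}. Let $G$ be the group generated by the reflections in the grid lines, and write $g'$ for the linear part of $g\in G$. Each cell is $g\Omega$ for exactly one $g$. The folding map
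\[
\pi(x)=\big(\dist(x_{1},2\Z),\ \dist(x_{2},2\Z)\big)
\]
satisfies $\pi(gx)=x$ for $x\in\overline\Omega$. We put $\widetilde f=f\circ\pi$ and $\widetilde E=\pi^{-1}(E)$. The set $\widetilde E$ is relatively open in $\Lambda$.

The oriented line $\ell(x,\theta)=x+\R\theta$ has coordinates $(s,\theta)=(x\cdot\theta^{\perp},\theta)$, where $\theta^{\perp}=(-\theta_{2},\theta_{1})$. Lines meeting $\Omega$ are identified with ingoing boundary vectors through their entry points. Under this identification $ds\,d\theta$ is the usual measure $d\Sigma=|\nu\cdot\theta|\,dS\,d\theta$.

Given such a line $\ell$, let $z_{-}(\ell)$ be its entry point into $\Omega$, and let $z_{+}(\ell)$ be the next point of $\ell$ in $\pi^{-1}(\overline E)$, if there is one. Let $\Gamma$ be the set of lines for which both $z_{\pm}$ exist and belong to $\widetilde E$. The regular broken rays are exactly the folded segments $\pi([z_{-},z_{+}])$ with $\ell\in\Gamma$. We identify each ray with its line.

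\begin{lemma}\label{lem:open}
The set $\Gamma$ is open, and $z_{\pm}$ are continuous on it.
\end{lemma}

\begin{proof}
Fix $\ell_{0}\in\Gamma$. Since $\Omega$ is open and convex, $z_{-}$ is defined and continuous near $\ell_{0}$, and so it stays in $E$. Let $D$ be a disc about $z_{+}(\ell_{0})$, small enough that $D\cap\Lambda\subset\widetilde E$ and $z_{-}(\ell_{0})\notin\overline D$. Choose $x\in\Omega$ and a later point $x'\in D$ on the open segment of $\ell_{0}$. The segment $[x,x']$ misses the closed set $\pi^{-1}(\overline E)$, so nearby lines do not meet that set between entering $\Omega$ and reaching $D$. They do meet $\Lambda$ in $D$, because $\ell_{0}$ crosses a grid line transversally at $z_{+}(\ell_{0})$. Thus $z_{+}$ exists for these lines and lies in $D\cap\widetilde E$. The disc $D$ can be taken arbitrarily small.
\end{proof}

\subsection{Unattenuated Case}
The broken ray transform is
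\[
I_{0,E}f(\ell)=\int_{[z_{-}(\ell),\,z_{+}(\ell)]}\widetilde f,\qquad \ell\in\Gamma,
\]
where the integral is with respect to arc length. Fix $N_{max}\in\mathbb{N}$. The \emph{visible set} $\mathcal M$ consists of those $x\in\Omega$ such that, for every $\xi\in\Sone$, some regular broken ray with at most $N_{max}$ reflections passes through $x$ perpendicularly to $\xi$. The first assertion below is \cite[Theorem 1]{H}.

\begin{theorem}\label{thm:inj}
If $K\Subset\mathcal M$, then $I_{0,E}$ is injective on $L^{2}(K)$.

More generally, let $K\Subset\Omega$, and let $\Gamma_{0}\subset\Gamma$ be an open set such that each point of $\overline K$ lies on a horizontal ray in $\Gamma_{0}$. If $f\in L^{2}(K)$ and $I_{0,E}f=0$ almost everywhere on $\Gamma_{0}$, then $f=0$.
\end{theorem}

A broken ray with one horizontal piece is horizontal throughout. Hence the first assertion follows from the second by taking $\xi=(0,1)$ in the definition of $\mathcal M$. We may take $\Gamma_{0}=\Gamma$, or any neighborhood of the horizontal rays through $\overline K$.

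\subsection{Attenuated Case}
Fix $L>0$. We call a pair of real functions $(\sigma,\alpha)$ \emph{admissible} if $\sigma\in C_{0}^{2}(\Omega\times\Sone)$, $\alpha\in C_{0}^{2}(\Gamma)$, and all rays in $\supp\alpha$ have length at most $L$. The subscript $0$ denotes compact support, and the norms of $\alpha$ are taken in the coordinates $(s,\theta)$. A ray with $N$ reflections has length at most $\sqrt2\,(N+1)$, so the smooth cutoffs of \cite{H} are included once $L$ is large in terms of $N_{max}$.

Set $\widetilde\sigma(gx,g'\theta)=\sigma(x,\theta)$. This defines a $C^{2}$ function on $\R^{2}\times\Sone$ that vanishes near the grid. The attenuated transform is
\[
I_{\sigma,E}f(\ell)=\int_{0}^{|z_{+}-z_{-}|}\exp\Big(-\int_{0}^{t}\widetilde\sigma(z_{-}+\tau\theta,\theta)\,d\tau\Big)\widetilde f(z_{-}+t\theta)\,dt .
\]
We put
\[
I_{\sigma,E,\alpha}=\alpha I_{\sigma,E}:L^{2}(\Omega)\to L^{2}(d\Sigma),\qquad
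N_{\sigma,E,\alpha}=I_{\sigma,E,\alpha}^{*}I_{\sigma,E,\alpha}.
\]

We say that $\alpha$ \emph{covers} $K$ if, for all $x\in\overline K$ and $\xi\in\Sone$, some ray with $\alpha\ne0$ passes through $x$ perpendicularly to $\xi$. In \cite{H} this requirement is part of the choice of $\alpha$ that precedes the stability theorem, and it cannot be dropped (see \S\ref{sec:disc}). If $K\Subset\mathcal M$ and $L>\sqrt2\,(N_{max}+1)$, then a covering cutoff exists, by Lemma \ref{lem:open} and the compactness of $\overline K\times\Sone$. The following is \cite[Theorem 2]{H}.

\begin{theorem}\label{thm:stab}
Let $K\Subset\Omega$ and let $(\sigma_{0},\alpha_{0})$ be admissible. Suppose that $\alpha_{0}$ covers $K$ and that $I_{\sigma_{0},E,\alpha_{0}}$ is injective on $L^{2}(K)$.
\begin{enumerate}
\item[(a)] For $(\sigma,\alpha)=(\sigma_{0},\alpha_{0})$ there is a constant $C>0$ such that
\begin{equation}\label{eq:stab}
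C^{-1}\|f\|_{L^{2}(K)}\le\|N_{\sigma,E,\alpha}f\|_{H^{1}(\Omega)}\le C\|f\|_{L^{2}(K)},\qquad f\in L^{2}(K).
\end{equation}
\item[(b)] Estimate \eqref{eq:stab} holds, with a uniform constant, for all admissible $(\sigma,\alpha)$ in a $C^{2}$ neighborhood of $(\sigma_{0},\alpha_{0})$.
\end{enumerate}
\end{theorem}

When $\sigma_{0}=0$, the injectivity hypothesis holds automatically, by Theorem \ref{thm:inj} with $\Gamma_{0}=\{\alpha_{0}\neq0\}$. For $K\Subset\mathcal M$ we therefore have injectivity and stability for all sufficiently small $\sigma\in C_{0}^{2}(\Omega\times\Sone)$.

\section{Injectivity of $I_{0,E}$ for the Square}\label{sec:inj}

We use the following form of Strichartz's theorem \cite{St}.

\begin{lemma}\label{lem:moment}
Let $F\in L^{1}(\R^{2})$ have compact support, and let $\delta>0$ and $c\in\R$. Suppose that $\int F(t,b+at)\,dt=0$ for almost all $(a,b)$ in the half strip $\{|a|<\delta,\ b>c\}$. Then $F=0$ on $\{x_{2}>c\}$.
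\end{lemma}

\begin{proof}
Suppose first that $F$ is smooth. The moments $M_{k}(a,b)=\int t^{k}F(t,b+at)\,dt$ satisfy
\[
\partial_{b}M_{k+1}=\partial_{a}M_{k}.
\]
If $M_{k}$ vanishes on the half strip, then $M_{k+1}$ is independent of $b$ there. It is zero for large $b$, so it vanishes on the half strip too. By induction all the $M_{k}$ do. Taking $a=0$ and using the Weierstrass theorem, we get $F(\cdot,b)=0$ for $b>c$.

In general, let $\varphi$ be a mollifier supported in $\{|y|<\eta\}$. The zeroth moment of $F*\varphi$ is $\int\varphi(y)M_{0}(a,b+ay_{1}-y_{2})\,dy$. So the smooth case applies to $F*\varphi$ with $c+(1+\delta)\eta$ in place of $c$. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
Suppose that $f\neq0$, and let $h\in(0,1)$ be the maximum of $x_{2}$ on $\supp f$. By hypothesis $\Gamma_{0}$ contains a horizontal ray at height $h$. Its unfolded segment is $[m,n]\times\{h\}$ for some integers $m\le0<n$. Let $F$ be equal to $\widetilde f$ on the rectangle $(m,n)\times(0,1)$ and to zero elsewhere. Reflections in vertical lines preserve height, so $\supp F\subset\{x_{2}\le h\}$.

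By Lemma \ref{lem:open} there is an $\epsilon>0$ with the following property. For $|a|<\epsilon$ and $|b-h|<\epsilon$, the line $x_{2}=b+ax_{1}$, suitably oriented, belongs to $\Gamma_{0}$, and its segment $[z_{-},z_{+}]$ joins the two vertical sides of the rectangle. Hence $F$ integrates to zero over almost all of these lines. Put $\delta=\epsilon/(n-m)$. The lines with $|a|<\delta$ and $b\ge h+\epsilon$ miss $\supp F$ altogether. Lemma \ref{lem:moment} now shows that $F$, and therefore $f$, vanishes on $\{x_{2}>h-\epsilon\}$. This contradicts the choice of $h$.
\end{proof}

\begin{remark}
If $E$ is one open vertical side, then $\mathcal M$ is empty, since vertical rays never reach $E$. The second part of Theorem \ref{thm:inj} still gives injectivity on $L^{2}(K)$ for every $K\Subset\Omega$.
\end{remark}

\section{Stability}\label{sec:stab}

Fix $K\Subset\Omega$. For a bounded function $q(y,\theta)$ and $f\in L^{2}(K)$, define
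\[
P_{q}f(x)=\int q\Big(y,\frac{x-y}{|x-y|}\Big)\frac{f(y)}{|x-y|}\,dy,\qquad x\in\R^{2}.
\]
We will show that the normal operator has this form up to a compact error.

\begin{proposition}\label{prop:dec}
Let $(\sigma,\alpha)$ be admissible. Then
\[
N_{\sigma,E,\alpha}f=P_{p}f+Rf\quad\text{in }\Omega,\qquad f\in L^{2}(K),
\]
where $R:L^{2}(K)\to H^{1}(\Omega)$ is compact, and $p\in C^{2}(\Omega\times\Sone)$ is even in $\theta$ and has bounded derivatives up to order two. If $\alpha$ covers $K$, then $p>0$ on $\overline K\times\Sone$.
\end{proposition}

\subsection{Computing the Normal Operator}
Suppose that $\ell=\ell(y,\theta)\in\Gamma$ and $y=z_{-}(\ell)+t\theta$ with $0<t<|z_{+}-z_{-}|$. We then set
\begin{equation}\label{eq:W}
W(y,\theta)=\alpha(\ell(y,\theta))\exp\Big(-\int_{0}^{t}\widetilde\sigma(y-\tau\theta,\theta)\,d\tau\Big).
\end{equation}
For all other $(y,\theta)$ we set $W(y,\theta)=0$. Thus
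\[
I_{\sigma,E,\alpha}f=X\widetilde f,\qquad\text{where}\quad XF(s,\theta)=\int_{\R}W(s\theta^{\perp}+t\theta,\theta)F(s\theta^{\perp}+t\theta)\,dt .
\]

The weight may jump across the grid, but it is regular inside each cell. Let $\mathcal W$ be the space of real $C^{2}$ functions on $(\R^{2}\setminus\Lambda)\times\Sone$ that have bounded derivatives up to order two and vanish on all cells at distance greater than $L$ from $\Omega$. Write $\|\cdot\|$ for the $C^{2}$ norm on $\mathcal W$.

\begin{lemma}\label{lem:W}
The weight $W$ of an admissible pair belongs to $\mathcal W$. If $W_{0}$ is the weight of another admissible pair $(\sigma_{0},\alpha_{0})$, then
\[
\|W-W_{0}\|\le C\big(\|\sigma-\sigma_{0}\|_{C^{2}}+\|\alpha-\alpha_{0}\|_{C^{2}}\big),
\]
where $C$ depends only on $L$ and on a bound for the $C^{2}$ norms of the two pairs.
\end{lemma}

\begin{proof}
Fix $(y_{0},\theta_{0})$ with $y_{0}\notin\Lambda$, and put $\ell_{0}=\ell(y_{0},\theta_{0})$. If $\ell_{0}\notin\supp\alpha\cup\supp\alpha_{0}$, both weights vanish near $(y_{0},\theta_{0})$. Otherwise $\ell_{0}$ is a regular ray of length at most $L$, and $y_{0}$ is not one of its endpoints. If $y_{0}\notin[z_{-},z_{+}]$, both weights again vanish nearby, by Lemma \ref{lem:open}.

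In the remaining case $y_{0}=z_{-}+t_{0}\theta_{0}$ lies in the open segment, and $0<t_{0}<L$. By Lemma \ref{lem:open}, formula \eqref{eq:W} holds near $(y_{0},\theta_{0})$ with $t$ close to $t_{0}$. Since $\widetilde\sigma$ vanishes near $z_{-}$, we may replace $t$ by the constant $t_{0}$. The same applies to $W_{0}$. Both claims follow by differentiating the resulting formulas twice.
\end{proof}

The rest of the computation is valid for any $W\in\mathcal W$. We write $N_{W}$ for the normal operator of $f\mapsto X\widetilde f$. By the Cauchy--Schwarz inequality $X$ is bounded on $L^{2}$. Since $ds\,dt=dx$ for fixed $\theta$, its adjoint is $X^{*}u(x)=\int_{\Sone}W(x,\theta)u(\ell(x,\theta))\,d\theta$. Passing from polar to Cartesian coordinates gives
\[
X^{*}XF(x)=\int_{\Sone}\int_{\R}W(x,\theta)W(x+t\theta,\theta)F(x+t\theta)\,dt\,d\theta=\int k(x,y)F(y)\,dy,
\]
where
\[
k(x,y)=\sum_{\pm}\frac{W(x,\pm\theta)W(y,\pm\theta)}{|x-y|},\qquad\theta=\frac{x-y}{|x-y|}.
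\]
On any finite union of cells, the adjoint of $f\mapsto\widetilde f$ is $F\mapsto\sum_{g}F\circ g$. Hence
\begin{equation}\label{eq:N}
N_{W}f(x)=\sum_{g,h\in G}\int_{K}k(gx,hy)f(y)\,dy,\qquad x\in\Omega .
\end{equation}
The number of nonzero terms is bounded in terms of $L$.

\subsection{Separating the Leading Term}
All our error terms are handled by the next lemma.

\begin{lemma}\label{lem:compact}
Let $U$ be $\Omega$ or $\R^{2}$. Let $r(x,y)$ be bounded and measurable on $U\times K$, and $C^{1}$ in $x$ for $x\ne y$, with
\[
|\nabla_{x}r(x,y)|\le\frac{A}{|x-y|\,(1+|x-y|)}.
\]
Then $f\mapsto\nabla\int_{K}r(\cdot,y)f(y)\,dy$ is compact from $L^{2}(K)$ to $L^{2}(U)$, with norm at most $CA$.
\end{lemma}

\begin{proof}
Since $r$ is bounded, integration by parts outside a shrinking disc about $y$ shows that $\nabla_{x}r$ is the distributional gradient of $r(\cdot,y)$. So the operator has kernel $\nabla_{x}r$. The part of this kernel with $|x-y|>\epsilon$ has Hilbert--Schmidt norm at most $C_{\epsilon}A$. The other part has operator norm at most $2\pi\epsilon A$, by Young's inequality.
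\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dec}]
Put
\begin{equation}\label{eq:p}
p(y,\theta)=\sum_{g\in G}\sum_{\pm}W(gy,\pm g'\theta)^{2}.
\end{equation}
This function is even in $\theta$, and its $C^{2}$ norm is at most $C\|W\|^{2}$. If a ray with $\alpha\neq0$ passes through $y$ in one of the directions $\pm\theta$, then one term of \eqref{eq:p} is positive. This proves the assertions about $p$.

Let $r$ be the kernel of $R=N_{W}-P_{p}$ on $\Omega\times K$. We claim that
\begin{equation}\label{eq:r}
|r(x,y)|+|x-y|\,|\nabla_{x}r(x,y)|\le C\|W\|^{2},
\end{equation}
with $C$ depending only on $K$ and $L$. The terms of \eqref{eq:N} with $g\ne h$ satisfy this bound, because $|gx-hy|\ge\dist(K,\partial\Omega)>0$. The terms with $g=h$, after we subtract the kernel of $P_{p}$, leave a sum of expressions
\[
\frac{w(x,\theta)-w(y,\theta)}{|x-y|}\,w(y,\theta),\qquad w(x,\theta)=W(gx,\pm g'\theta),\quad\theta=\frac{x-y}{|x-y|}.
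\]
By the mean value theorem, the numerator and its $\theta$ derivative are both at most $C\|W\|\,|x-y|$. Its $x$ gradient at fixed $\theta$ is at most $C\|W\|$. Since $|\nabla_{x}\theta|=|x-y|^{-1}$, the chain rule gives \eqref{eq:r}.

A bounded kernel on $\Omega\times K$ is Hilbert--Schmidt, and Lemma \ref{lem:compact} applies to $\nabla R$. Hence $R:L^{2}(K)\to H^{1}(\Omega)$ is compact, with norm at most $C\|W\|^{2}$.
\end{proof}

\subsection{Estimating the Leading Term}
We use the convention $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and write $\theta_{\xi}=\xi^{\perp}/|\xi|$.

\begin{lemma}\label{lem:fourier}
Let $q\in C^{1}(\Omega\times\Sone)$ be even in $\theta$, and let $f\in L^{2}(K)$. Then
\begin{equation}\label{eq:upper}
\|\nabla P_{q}f\|_{L^{2}(\R^{2})}\le C\sup_{\supp f\times\Sone}\big(|q|+|\partial_{\theta}q|\big)\,\|f\|_{L^{2}}
\end{equation}
with an absolute constant $C$. If $q$ depends only on $\theta$ and $q\ge c>0$, then
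\begin{equation}\label{eq:lower}
\|\nabla P_{q}f\|_{L^{2}(\R^{2})}\ge2\pi c\,\|f\|_{L^{2}}.
\end{equation}
\end{lemma}

\begin{proof}
A Schwartz function $\varphi$ satisfies $\int_{\R}\widehat\varphi(t\theta)\,dt=2\pi\int_{\R}\varphi(s\theta^{\perp})\,ds$. Multiply by $q(y,\theta)$ and integrate over $\Sone$. In polar coordinates, the result says that the Fourier transform of $z\mapsto q(y,z/|z|)/|z|$ is $2\pi q(y,\theta_{\xi})/|\xi|$. By translation and Fubini's theorem,
\[
\widehat{P_{q}f}(\xi)=\frac{2\pi}{|\xi|}\,\Phi(\xi,\theta_{\xi}),\qquad\text{where}\quad\Phi(\xi,\theta)=\int e^{-iy\cdot\xi}q(y,\theta)f(y)\,dy.
\]
Plancherel's theorem then gives
\begin{equation}\label{eq:planch}
\|\nabla P_{q}f\|_{L^{2}(\R^{2})}^{2}=\int|\Phi(\xi,\theta_{\xi})|^{2}\,d\xi .
\end{equation}
If $q=q(\theta)$, then $\Phi=q(\theta)\widehat f(\xi)$, and \eqref{eq:lower} follows. In general, the fundamental theorem of calculus on $\Sone$ yields
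\[
|\Phi(\xi,\theta_{\xi})|^{2}\le C\int_{\Sone}\big(|\Phi(\xi,\theta)|^{2}+|\partial_{\theta}\Phi(\xi,\theta)|^{2}\big)\,d\theta .
\]
Integrating in $\xi$ and applying Plancherel's theorem for each fixed $\theta$, we obtain \eqref{eq:upper}.
\end{proof}

\begin{proposition}\label{prop:ell}
Let $p$ be as in Proposition \ref{prop:dec}, with $p>0$ on $\overline K\times\Sone$. If $f_{n}\to0$ weakly in $L^{2}(K)$ and $P_{p}f_{n}\to0$ in $H^{1}(\Omega)$, then $\|f_{n}\|_{L^{2}}\to0$.
\end{proposition}

\begin{proof}
Let $c>0$ be the minimum of $p$ on $\overline K\times\Sone$. Suppose that $u\in L^{2}(K)$ is supported in a disc of radius $\rho$ about a point $y_{0}\in\overline K$. Apply \eqref{eq:lower} to $p(y_{0},\cdot)$ and \eqref{eq:upper} to $p-p(y_{0},\cdot)$. Since $p$ has bounded second derivatives, we get
\begin{equation}\label{eq:local}
\|\nabla P_{p}u\|_{L^{2}(\R^{2})}\ge(2\pi c-C\rho)\|u\|_{L^{2}}\ge c\,\|u\|_{L^{2}}
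\end{equation}
once $\rho$ is fixed small enough.

Let $\chi\in C_{0}^{\infty}(\Omega)$ be supported in such a disc. The operator $f\mapsto P_{p}(\chi f)-\chi P_{p}f$ has the kernel
\[
\frac{\chi(y)-\chi(x)}{|x-y|}\;p\Big(y,\frac{x-y}{|x-y|}\Big).
\]
Because $|\chi(y)-\chi(x)|\le C\min(1,|x-y|)$ and $\nabla\chi$ has compact support, this kernel satisfies the hypotheses of Lemma \ref{lem:compact} with $U=\R^{2}$. Compact operators send weakly null sequences to null sequences, so
\[
\nabla P_{p}(\chi f_{n})-\nabla(\chi P_{p}f_{n})\to0\quad\text{in }L^{2}(\R^{2}).
\]
The second term tends to zero by hypothesis. Therefore $\chi f_{n}\to0$ in $L^{2}$, by \eqref{eq:local}. Finitely many such functions $\chi$ form a partition of unity on $\overline K$, so $f_{n}\to0$ in $L^{2}$.
\end{proof}

\section{Perturbing $\sigma$ and $\alpha$}\label{sec:pert}

The estimates above also control the dependence of the normal operator on the weight. In this section operator norms are taken from $L^{2}(K)$ to $H^{1}(\Omega)$.

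\begin{proposition}\label{prop:pert}
There is a constant $C$, depending only on $K$ and $L$, such that
\[
\|N_{W}-N_{W_{0}}\|\le C\,\|W-W_{0}\|\,\|W+W_{0}\|,\qquad W,W_{0}\in\mathcal W .
\]
\end{proposition}

\begin{proof}
We have $\|N_{W}\|\le C\|W\|^{2}$ for every $W\in\mathcal W$. Indeed, this bound for $R$ was shown in the proof of Proposition \ref{prop:dec}. For $\nabla P_{p}$ it follows from \eqref{eq:upper}, and for $P_{p}$ as an operator into $L^{2}(\Omega)$ it follows from Young's inequality.

By \eqref{eq:N}, $N_{W}$ is quadratic in $W$, so $B(V_{1},V_{2})=\frac14(N_{V_{1}+V_{2}}-N_{V_{1}-V_{2}})$ is bilinear. Evaluating on unit vectors and rescaling gives $\|B(V_{1},V_{2})\|\le2C\|V_{1}\|\,\|V_{2}\|$. Finally, $N_{W}-N_{W_{0}}=B(W-W_{0},W+W_{0})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
(a) Write $N_{0}=N_{\sigma_{0},E,\alpha_{0}}$. The upper bound was just proved. Suppose that the lower bound fails. Then there are unit vectors $f_{n}\in L^{2}(K)$ with $N_{0}f_{n}\to0$ in $H^{1}(\Omega)$, and we may assume that they converge weakly to some $f\in L^{2}(K)$. It follows that $N_{0}f=0$, so
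\[
\|I_{\sigma_{0},E,\alpha_{0}}f\|_{L^{2}(d\Sigma)}^{2}=\langle N_{0}f,f\rangle=0.
\]
By injectivity $f=0$. Proposition \ref{prop:dec} now gives $P_{p}f_{n}=N_{0}f_{n}-Rf_{n}\to0$ in $H^{1}(\Omega)$. Hence $\|f_{n}\|_{L^{2}}\to0$ by Proposition \ref{prop:ell}, which is a contradiction.

(b) Let $C$ be the constant from (a). By Lemma \ref{lem:W} and Proposition \ref{prop:pert}, we have $\|N_{\sigma,E,\alpha}-N_{0}\|\le1/(2C)$ for all admissible pairs close enough to $(\sigma_{0},\alpha_{0})$ in $C^{2}$. By the triangle inequality, \eqref{eq:stab} holds for these pairs with the constant $2C$.
\end{proof}

\section{Discussion}\label{sec:disc}

The two theorems ask different things of the geometry. Injectivity needs only directions near the horizontal, whereas stability needs all directions. For an example, let $E=\partial\Omega$ and $\sigma=0$, and let $K\subset\Omega$ be a closed disc. On the lines meeting $K$, let $\alpha$ be a function of $\theta$ alone that equals $1$ near the horizontal directions and $0$ near the vertical ones. Theorem \ref{thm:inj} gives injectivity on $L^{2}(K)$. Now take $f_{n}=e^{inx_{1}}\chi$, where $\chi\neq0$ is smooth and supported in $K$. This sequence is weakly null and has constant norm. By \eqref{eq:planch} and dominated convergence $\nabla P_{p}f_{n}\to0$, and the remaining terms in $\|N_{0,E,\alpha}f_{n}\|_{H^{1}(\Omega)}$ tend to zero by compactness. So \eqref{eq:stab} fails without the covering condition.

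The microlocal method yields more information along the way: it locates analytic singularities ray by ray and shows that the normal operator is pseudodifferential when the weight is smooth \cite[Propositions 1 and 2]{H}. We have not reproved these statements, since neither is needed for the two theorems. Our injectivity argument depends on a direction that is preserved by the reflections along the ray, so it does not directly cover the general flat reflecting boundaries of \cite{Hn}.

\end{document}
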